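# A Short Proof of Induction up to Logical Predicates in Higher-Order Abstract GSOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Santamaria, Schröder, Tsampas and Urbat showed that, for relatively flat higher-order GSOS laws, an induction over the logical refinement $\square P$ of a predicate $P$ only has to re-establish $P$. We give a short proof of this theorem from elementary properties of subobjects. The theory of lifted free monads behind the original proof is replaced by the fact that inverse images of subalgebras are subalgebras, and three hypotheses become unnecessary. We also give short proofs of the two results built on the theorem: its version for languages with binders, and an abstract strong normalization theorem.

## 1 Introduction

Many properties of higher-order programs, termination among them, resist a direct structural induction. Tait's remedy [11] is to strengthen the property $P$ to a *logical predicate*, under which functions take good arguments to good results. The induction then goes through, but most of it consists of checks that have nothing to do with $P$.

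Goncharov et al. [7] dispose of these checks for a whole class of languages. They work in *higher-order abstract GSOS* [5], an extension of the bialgebraic semantics of Turi and Plotkin [12]. Their main theorem, *induction up to $\square$*, concerns languages whose operations can be ranked so that the rules are *relatively flat*. If every operation sends arguments in the logical refinement $\square P$ to a term in $P$, then all terms satisfy $P$.

The original proof describes predicates on terms as images. To use this description it shows that free monads commute with predicate lifting, by way of the arrow category, a reflection, and an adjoint lifting theorem of Hermida and Jacobs [8]; see [7, App. C]. A diagram of ten cells completes the argument [7, App. A]. We instead pull the target predicate back along the evaluation of terms. The result is a subalgebra, and nothing more needs to be known about terms. Our contributions are:

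(i) A proof of induction up to $\square$ (Theorem 6) that composes three morphisms of predicates and rests on one two-line lemma. It needs neither extensivity of the base category, nor stability of strong epimorphisms, nor their preservation by the syntax functors.

(ii) A proof of the version with binders (Theorem 9) that does not lift the monoidal closed structure to predicates.

(iii) A proof of the strong normalization theorem (Theorem 11) by means of a single predicate of convergent behaviours. The smoothness hypothesis of [7] turns out to be redundant.

Part (i) is complete by the end of Section 3.1. No result of [7] is used in any proof.

*Related work.* The framework and the three theorems are due to [7], which contains the only earlier proofs we know of. We keep their outlines. In particular, the induction on ranks, with one appeal to local maximality per rank, is theirs; our saving lies in how the step is carried out. Remark 7 shows that both hypotheses behind this outline are necessary. The facts about subalgebras that we use are standard (cf. [9, Ch. 6]), and enlarging a candidate invariant by the greatest one is a familiar up-to technique (cf. [1]). Later work on step-indexed logical relations [6] and on a fibrational Howe's method [13] addresses congruence properties rather than these theorems.

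## 2 Preliminaries

### 2.1 Predicates

**Assumptions 1.** The category $\mathcal C$ is complete and well-powered and has finite coproducts.

A *predicate* on $X$ is a subobject of $X$. We name its monomorphism by the matching lower-case letter, as in $p\colon P\rightarrowtail X$. For $x\colon Z\to X$ we write $x\in P$ if $x$ factors through $p$. The predicates on $X$ form a complete lattice whose meets are intersections, so every family of morphisms into $X$ *generates* a least predicate containing it. A single morphism generates its image.

The inverse image $f^{-1}[Q]$ is the pullback of $q$ along $f$, so $x\in f^{-1}[Q]$ iff $f\cdot x\in Q$. We write $f\colon P\to Q$ if $P\le f^{-1}[Q]$. These are the morphisms of the category $\mathbf{Pred}(\mathcal C)$. If $P$ is generated by $(x_i)$, then by definition

$$f\colon P\to Q\quad\iff\quad f\cdot x_i\in Q\ \text{ for all } i. \tag{1}$$

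Put $P\times Q=\mathsf{fst}^{-1}[P]\wedge\mathsf{snd}^{-1}[Q]$, and let $P+Q$ be generated by $\mathsf{inl}\cdot p$ and $\mathsf{inr}\cdot q$. These are the product and, by (1), the coproduct in $\mathbf{Pred}(\mathcal C)$. The *canonical lifting* of an endofunctor $F$ sends $P$ to the predicate $\overline FP$ generated by $Fp$. By (1), $f\colon P\to Q$ implies $Ff\colon\overline FP\to\overline FQ$.

A predicate $P$ is *closed* under an algebra $a\colon FX\to X$ if $a\cdot Fp\in P$, that is, if $P$ is a subalgebra. Intersections of closed predicates are closed. On an initial algebra $(\mu F,\iota)$, only the top predicate $\top$ is closed.

We write $(F^\star X,\iota_X)$ for the free algebra on $X$, with unit $\eta$, and $f^\sharp$ for the algebra morphism extending $f$. Free algebras are assumed to exist wherever we mention them. For a predicate $U$ on $X$, let $\overline F^\star U$ be the least closed predicate on $F^\star X$ containing $\eta\cdot u$.

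**Lemma 2.** *If $Q$ is closed under $a\colon FA\to A$ and $f\colon U\to Q$, then $f^\sharp\colon\overline F^\star U\to Q$.*

*Proof.* The predicate $W=(f^\sharp)^{-1}[Q]$ contains $\eta\cdot u$. It is closed because $f^\sharp\cdot\iota_X\cdot Fw=a\cdot F(f^\sharp\cdot w)\in Q$. Hence $\overline F^\star U\le W$. ∎

Thus $\overline F^\star U$ is the free $\overline F$-algebra on $U$, which is what the notation means in [7]. Since a subalgebra containing a morphism contains its free extension, we also have

$$x\in U\quad\Longrightarrow\quad F^\star x\in\overline F^\star U. \tag{2}$$

### 2.2 Higher-Order Abstract GSOS

Fix a syntax functor $\Sigma\colon\mathcal C\to\mathcal C$ and a behaviour bifunctor $B\colon\mathcal C^{\mathsf{op}}\times\mathcal C\to\mathcal C$. A typical example on sets is $B(X,Y)=Y+Y^X$: a program either reduces or acts as a function.

**Definition 3** ([5])**.** A *($0$-pointed) higher-order GSOS law*, or *law*, is a family

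$$\varrho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y))$$

dinatural in $X$ and natural in $Y$. A *bialgebra* $(A,a,\gamma)$ for it consists of $a\colon\Sigma A\to A$ and $\gamma\colon A\to B(A,A)$ such that

$$\gamma\cdot a=B(A,\nabla^\sharp)\cdot\varrho_{A,A}\cdot\Sigma\langle\mathsf{id},\gamma\rangle, \tag{3}$$

where $\nabla\colon A+A\to A$ is the codiagonal. The *operational model* is the unique $\gamma$ for which $(\mu\Sigma,\iota,\gamma)$ is a bialgebra.

### 2.3 Logical Predicates

Fix a *predicate lifting* $\overline B$ of $B$. It assigns to predicates $R$ on $X$ and $S$ on $Y$ a predicate $\overline B(R,S)$ on $B(X,Y)$, such that $f\colon R'\to R$ and $g\colon S\to S'$ give $B(f,g)\colon\overline B(R,S)\to\overline B(R',S')$. In particular, $\overline B(R,S)$ is monotone in $S$. In the example above, one may take the elements of $S$ together with the functions mapping $R$ into $S$.

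**Definition 4** ([7])**.** Let $\gamma\colon A\to B(A,A)$. A predicate $Q$ on $A$ is an *$S$-relative invariant* if $\gamma\colon Q\to\overline B(S,Q)$. A *locally maximal logical refinement* of $P$, written $\square P$, is a predicate $L$ such that

- (L1) $L\le P$;
- (L2) $L$ is an $L$-relative invariant;
- (L3) every $L$-relative invariant $Q\le P$ satisfies $Q\le L$.

## 3 Induction up to Logical Predicates

### 3.1 Relatively Flat Laws

Let $\Sigma=\coprod_{j\in J}\Sigma_j$, where $(J,\prec)$ is a well-founded strict partial order of *ranks*. Put $\Sigma_{\prec j}=\coprod_{i\prec j}\Sigma_i$ and

$$T_j=\Sigma^\star_{\prec j}+\Sigma_j\Sigma^\star_{\prec j},\qquad \overline T_jU=\overline\Sigma^\star_{\prec j}U+\overline\Sigma_j\overline\Sigma^\star_{\prec j}U.$$

So $T_j$ forms terms from operations of rank below $j$, except that the head may have rank $j$. Such terms are $\Sigma$-terms via $e_j=[c,\ \iota\cdot\mathsf{in}_j\cdot\Sigma_jc]\colon T_jZ\to\Sigma^\star Z$, where $c\colon\Sigma^\star_{\prec j}Z\to\Sigma^\star Z$ is the $\Sigma_{\prec j}$-algebra morphism extending $\eta$.

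**Definition 5** ([7])**.** A *relatively flat* law is given by families

$$\varrho^j_{X,Y}\colon\Sigma_j(X\times B(X,Y))\to B(X,T_j(X+Y))\qquad(j\in J),$$

dinatural in $X$ and natural in $Y$, and is regarded as a law via $\varrho\cdot\mathsf{in}_j=B(X,e_j)\cdot\varrho^j$. It *admits a predicate lifting* if, for all $j$ and all predicates $R$ on $X$ and $S$ on $Y$,

$$\varrho^j_{X,Y}\colon\overline\Sigma_j(R\times\overline B(R,S))\to\overline B(R,\overline T_j(R+S)). \tag{4}$$

In [7] the $\Sigma_j$ must also preserve strong epimorphisms, so that $\overline\Sigma^\star_{\prec j}U$ is the image of $\Sigma^\star_{\prec j}u$. We need no such condition. By (2) that image is always contained in $\overline\Sigma^\star_{\prec j}U$, so (4) is the weaker requirement under either description.

Given a bialgebra $(A,a,\gamma)$, put $a_j=a\cdot\mathsf{in}_j$, and let $h_j\colon\Sigma^\star_{\prec j}(A+A)\to A$ be the $\Sigma_{\prec j}$-algebra morphism extending $\nabla$. Freeness gives $\nabla^\sharp\cdot c=h_j$, so the $j$-th component of (3) reads

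$$\gamma\cdot a_j=B(A,v_j)\cdot\varrho^j_{A,A}\cdot\Sigma_j\langle\mathsf{id},\gamma\rangle,\qquad\text{where } v_j=[h_j,\ a_j\cdot\Sigma_jh_j]. \tag{5}$$

**Theorem 6 (Induction up to $\square$).** *Let $(A,a,\gamma)$ be a bialgebra for a relatively flat law that admits a predicate lifting. For every predicate $P$ on $A$ and every locally maximal logical refinement $\square P$,*

$$\overline\Sigma(\square P)\le a^{-1}[P]\qquad\text{implies}\qquad\overline\Sigma(\square P)\le a^{-1}[\square P].$$

*For the operational model it follows that $P=\mu\Sigma$.*

*Proof.* Write $L=\square P$, with monomorphism $\ell$. We show by well-founded induction that $L$ is closed under each $a_j$. Let $Q$ be generated by $\ell$ and $a_j\cdot\Sigma_j\ell$. Then $Q\le P$, by (L1) and the premise.

By the induction hypothesis $L$ is a $\Sigma_{\prec j}$-subalgebra. Lemma 2 therefore gives $h_j\colon\overline\Sigma^\star_{\prec j}(L+L)\to L$, whence $v_j\colon\overline T_j(L+L)\to Q$. Together with (L2) and (4), this yields morphisms of predicates

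$$\overline\Sigma_jL\xrightarrow{\ \Sigma_j\langle\mathsf{id},\gamma\rangle\ }\overline\Sigma_j(L\times\overline B(L,L))\xrightarrow{\ \varrho^j\ }\overline B(L,\overline T_j(L+L))\xrightarrow{\ B(A,v_j)\ }\overline B(L,Q).$$

Their composite is $\gamma\cdot a_j$, by (5). Also $\gamma\cdot\ell\in\overline B(L,L)\le\overline B(L,Q)$. So $\gamma$ sends both generators of $Q$ into $\overline B(L,Q)$, and $Q$ is an $L$-relative invariant by (1). Now (L3) gives $Q\le L$, which completes the induction.

Hence $L$ is closed under $a$. If $(A,a)$ is initial, then $\top=L\le P$. ∎

The case of the operational model is the theorem of [7, Sec. 4.1]. Our proof uses (4) only at $R=S=L$, and it does not use (di)naturality.

**Remark 7.** Neither well-foundedness nor (L3) can be dropped. On sets, take $B(X,Y)=Y$ and $\overline B(R,S)=S$. Take constants $c_0,c_1,\dots$ and a unary operation $f$ with the rule $f(x)\to x$, and let $P$ be the set of constants. The empty predicate satisfies (L1), (L2) and the premise of the theorem, although $P\ne\mu\Sigma$.

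- With the rules $c_n\to f(c_{n+1})$ it also satisfies (L3). All hypotheses hold except that the ranking $f\prec\dots\prec c_1\prec c_0$ is not well-founded.
- With the rules $c_n\to c_n$ and a single rank, only (L3) fails.

### 3.2 $\lambda$-Laws

To treat binders, let $\mathcal C$ be monoidal closed, with unit $V$, tensor $\bullet$ and $\mathcal C(X\bullet Y,Z)\cong\mathcal C(X,Y\multimap Z)$. We write $\mathsf{ev}$ for evaluation and $\mathsf{comp}$ for internal composition, and we suppress associativity and unit isomorphisms.

An object $Y$ is *pointed* if it comes with a morphism $V\to Y$; the point of $X\multimap X$ is the transposed identity. A *pointed strength* of $F$ is a family $\mathsf{st}_{X,Y}\colon FX\bullet Y\to F(X\bullet Y)$, natural in $X$ and in pointed $Y$, with $\mathsf{st}_{X,V}=\mathsf{id}$ and $\mathsf{st}_{X,Y\bullet Z}=\mathsf{st}_{X\bullet Y,Z}\cdot(\mathsf{st}_{X,Y}\bullet Z)$. The predicate $R\mathbin{\overline\multimap}S$ is the inverse image of the monomorphism $R\multimap s$ under $r\multimap Y$. By transposition, $x\in R\mathbin{\overline\multimap}S$ iff $\mathsf{ev}\cdot(x\bullet r)\in S$.

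**Definition 8** ([7, App. E])**.** Let $\Sigma=\Xi+\Theta$ and $\Xi=V+\Xi'$, where $\Xi'$ and $\Theta$ have pointed strengths. A *$\lambda$-law* consists of a law $\xi$ of $\Xi$ over $B$ and a family $\theta_{X,Y}\colon\Theta(X\multimap Y)\bullet X\to B(X,Y)$, dinatural in pointed $X$ and natural in $Y$, such that on $\Theta(X\multimap Y)\bullet(X\multimap X)\bullet X$,

$$\theta\cdot((\Theta\mathsf{comp}\cdot\mathsf{st})\bullet X)=\theta\cdot(\mathsf{id}\bullet\mathsf{ev}). \tag{6}$$

It is *relatively flat* if $\xi$ is. It *admits a predicate lifting* if $\xi$ does and $\theta\cdot(x\bullet r)\in\overline B(R,S)$ whenever $x\in\overline\Theta(R\mathbin{\overline\multimap}S)$ and $R$ contains the point of $X$.

We give $\theta$ in transposed form. The last condition, which [7] uses without spelling it out, says that the untransposed $\theta$ is a morphism of predicates.

Let $A=\mu\Sigma$, with structure $\iota=[\iota_\Xi,\iota_\Theta]$ and $\iota_\Xi=[\mathsf{var},\iota_{\Xi'}]$. The *operational model* consists of a substitution map $m\colon A\bullet A\to A$, with transpose $\phi\colon A\to(A\multimap A)$, and a coalgebra $\gamma\colon A\to B(A,A)$. Summand by summand, their recursive definition in [7] says that

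$$m\cdot(\mathsf{var}\bullet A)=\mathsf{id},\qquad m\cdot(\iota_F\bullet A)=\iota_F\cdot Fm\cdot\mathsf{st}\quad(F=\Xi',\Theta), \tag{7}$$

$$(A,\iota_\Xi,\gamma)\text{ is a bialgebra for }\xi,\qquad\gamma\cdot\iota_\Theta=\theta\cdot(\Theta\phi\bullet\mathsf{var}). \tag{8}$$

We use the substitution theorem of Fiore, Plotkin and Turi ([4, Thm. 4.1], see also [3]): *on the initial algebra of $V+F$, where $F$ has a pointed strength, the map $m$ defined by (7) is the multiplication of a monoid with unit $\mathsf{var}$.* Here it is applied to $F=\Xi'+\Theta$.

The *open extension* of $\square P$ is $\blacksquare P=\phi^{-1}[\square P\mathbin{\overline\multimap}\square P]$.

**Theorem 9 (Induction up to $\blacksquare$).** *Consider the operational model of a relatively flat $\lambda$-law that admits a predicate lifting. For every predicate $P$ on $\mu\Sigma$ and every locally maximal logical refinement $\square P$ with respect to $\gamma$,*

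$$\overline\Sigma(\square P)\le\iota^{-1}[P]\qquad\text{implies}\qquad\overline\Sigma(\blacksquare P)\le\iota^{-1}[\blacksquare P],$$

*and hence $\blacksquare P=P=\mu\Sigma$.*

The proof is in Appendix A. This is the general theorem of [7, App. E], of which the statement for the simply typed $\lambda$-calculus in [7, Sec. 4.2] is an instance.

## 4 Strong Normalization for Deterministic Laws

Let $B(X,Y)=Y+D(X,Y)$ for a bifunctor $D$, and let $\gamma$ be the operational model of a law $\varrho$, on $A=\mu\Sigma$. The endomorphism $\tau=[\gamma,\mathsf{inr}]$ of $B(A,A)$ performs one reduction step if there is one. Put

$$\gamma^{(n)}=\tau^n\cdot\mathsf{inl},\qquad{\Downarrow_n}=(\gamma^{(n)})^{-1}[\mathsf{inr}],\qquad{\Downarrow}=\bigvee_n{\Downarrow_n}.$$

Since $\tau\cdot\mathsf{inr}=\mathsf{inr}$, we have $\gamma^{(n+1)}=[\gamma^{(n)},\mathsf{inr}]\cdot\gamma$, which is the definition in [7].

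**Definition 10** ([7])**.** The law $\varrho$ is *simple* if each $\varrho_{X,Y}\cdot\Sigma(\mathsf{id}\times\mathsf{inr})$ factors through $\eta_{X+Y}+\mathsf{id}$. It *respects weak transitions* if, for each $n$, the graph of

$$g_n=B(A,\nabla^\sharp)\cdot\varrho_{A,A}\cdot\Sigma\langle\mathsf{id},\gamma^{(n)}\rangle$$

is contained in the join over $k\in\mathbb N$ of the graphs of $\gamma^{(k)}\cdot\iota$.

Under the hypotheses below, $B$ preserves monomorphisms in its second argument. Its *canonical lifting* $\overline B(R,S)$ is then the inverse image of $B(R,s)$ under $B(r,Y)$. That is, $b\in\overline B(R,S)$ iff $b$ has a *witness*: a morphism $b'$ with $B(r,Y)\cdot b=B(R,s)\cdot b'$. This is a lifting, because $B(f,g)\cdot b$ is witnessed by $B(f',g')\cdot b'$, where $f',g'$ are the restrictions of $f,g$.

**Theorem 11 (Strong normalization).** *Suppose that*

1. *$\mathcal C$ is countably extensive and strong epimorphisms are stable under pullback;*
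2. *$\Sigma$ preserves colimits of $\omega$-chains of monomorphisms, and $D$ preserves monomorphisms in its second argument;*
3. *$\varrho$ is relatively flat, simple, and respects weak transitions;*
4. *$\Downarrow$ has a locally maximal logical refinement for $\gamma$ and the canonical lifting.*

*Then ${\Downarrow}=\mu\Sigma$.*

The proof is in Appendix A. This is the theorem of [7, Sec. 5] without the assumption that monomorphisms are $\omega$-smooth.

## 5 Conclusion and Future Work

Induction up to $\square$ needs very little from the base category: intersections of subobjects, and the fact that subalgebras pull back to subalgebras. Extensivity and stability of strong epimorphisms enter only in the normalization theorem, which involves case distinctions and countable unions. Since the proof of Theorem 6 uses only generated predicates and inverse images, it seems a good starting point for the fibrational version proposed in [7]. We have not pursued this here.

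## A Deferred Proofs

### Proof of Theorem 9

Write $L=\square P$ and $K=\blacksquare P$. Then $x\in K$ iff $m\cdot(x\bullet\ell)\in L$. In particular, $m\cdot(k\bullet\ell)=\ell\cdot m'$ for some $m'$. We must show that $K$ contains $\mathsf{var}$, $\iota_{\Xi'}\cdot\Xi'k$ and $\iota_\Theta\cdot\Theta k$.

*Variables and $\Xi'$.* By (7), $m\cdot(\mathsf{var}\bullet\ell)=\ell$, so $\mathsf{var}\in K$. Theorem 6, applied to $(A,\iota_\Xi,\gamma)$, shows that $L$ is closed under $\iota_\Xi$. Hence $\mathsf{var}\in L$, and $\ell$ is a pointed morphism. For $F=\Xi',\Theta$, equation (7) and naturality of $\mathsf{st}$ now give

$$y_F:=m\cdot((\iota_F\cdot Fk)\bullet\ell)=\iota_F\cdot F(m\cdot(k\bullet\ell))\cdot\mathsf{st}=\iota_F\cdot F\ell\cdot Fm'\cdot\mathsf{st}.$$

So $y_{\Xi'}\in L$, as required, and $y_\Theta\in P$ by the premise.

*Binders.* It remains to show $y_\Theta\in L$. Transposing the monoid laws shows that $\phi$ is pointed, that $\phi\cdot m=\mathsf{comp}\cdot(\phi\bullet\phi)$, and that $\mathsf{ev}\cdot(\phi\bullet\mathsf{var})=\mathsf{id}$. The following calculation is an equational form of a lemma in [7, App. E]:

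$$\begin{aligned}
\gamma\cdot m\cdot(\iota_\Theta\bullet A)
&=\theta\cdot((\Theta(\phi\cdot m)\cdot\mathsf{st})\bullet\mathsf{var})&&\text{by (7), (8)}\\
&=\theta\cdot((\Theta\mathsf{comp}\cdot\mathsf{st})\bullet A)\cdot(\Theta\phi\bullet\phi\bullet\mathsf{var})&&\text{by naturality of }\mathsf{st}\\
&=\theta\cdot(\Theta\phi\bullet A)&&\text{by (6).}
\end{aligned}$$

Thus $\gamma\cdot y_\Theta=\theta\cdot(\Theta(\phi\cdot k)\bullet\ell)$. This lies in $\overline B(L,L)$, because $\phi\cdot k\in L\mathbin{\overline\multimap}L$ and the law lifts. The predicate generated by $\ell$ and $y_\Theta$ is therefore an $L$-relative invariant below $P$, and (L3) gives $y_\Theta\in L$.

So $K$ is closed, and $K=\top$ by initiality. This means $m\cdot(A\bullet\ell)\in L$. Since $\mathsf{var}\in L$, we get $\mathsf{id}=m\cdot(A\bullet\mathsf{var})\in L$, whence $L=P=\top$. ∎

### Proof of Theorem 11

We use two standard consequences of hypothesis 1.

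- Countable coproducts are stable under pullback, injections and sums of monomorphisms are monic, and sums of pullback squares are pullbacks (cf. [2]). Hence $R+S$ is represented by $r+s$, and we have $(f+g)^{-1}[R+S]=f^{-1}[R]+g^{-1}[S]$ and $\mathsf{inr}^{-1}[R+S]=S$.
- The category is regular. Images are given by pullback-stable (strong epi, mono)-factorizations, and every strong epimorphism is the coequalizer of its kernel pair [10, A1.3.4].

The next lemma is the familiar effectiveness of stable unions (cf. [10, A1.4]).

**Lemma 12.** *Inverse images, and meets with a fixed predicate, preserve countable joins. The join of an $\omega$-chain of predicates is its colimit.*

*Proof.* The join $P$ of the $P_n$ is the image of $[p_n]_n$, so there is a strong epimorphism $e\colon\coprod_nP_n\to P$ over the common codomain. Both the coproduct and the image are stable under pullback. This proves the claim on inverse images, and a meet with $R$ is an inverse image along $r$.

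For a chain, the kernel pair of $e$ has domain $\coprod_{n,n'}P_n\wedge P_{n'}=\coprod_{n,n'}P_{\min(n,n')}$. Every cocone on the chain coequalizes this pair, and so factors uniquely through $e$. ∎

**Lemma 13.** *Let $\sigma_{X,Y}\colon F(X\times B(X,Y))\to B(X,T(X+Y))$ be dinatural in $X$ and natural in $Y$. Let $z\colon Z\to R$, and let $b\colon Z\to B(X,Y)$ lie in $\overline B(R,S)$ with witness $b'$. Then*

$$B(r,\mathsf{id})\cdot\sigma_{X,Y}\cdot F\langle r\cdot z,b\rangle=B(R,T(r+s))\cdot\sigma_{R,S}\cdot F\langle z,b'\rangle.$$

*Proof.* By dinaturality, the left side is $B(R,T(r+\mathsf{id}))\cdot\sigma_{R,Y}\cdot F\langle z,B(r,Y)\cdot b\rangle$. Replace $B(r,Y)\cdot b$ by $B(R,s)\cdot b'$ and apply naturality. ∎

Write $L=\square{\Downarrow}$. The proof of the theorem has three steps.

*Step 1: convergent behaviours.* Put $W_n=(\tau^n)^{-1}[\mathsf{inr}]$ and $W=\bigvee_nW_n$. Since $\tau\cdot\mathsf{inr}=\mathsf{inr}$, the $W_n$ form a chain, and so do the ${\Downarrow_n}=\mathsf{inl}^{-1}[W_n]$. By Lemma 12, $\tau^{-1}[W]=W$, and hence

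$$(\gamma^{(k)})^{-1}[W]=\mathsf{inl}^{-1}[W]={\Downarrow}\qquad\text{for all }k.$$

Fix $n$, and let $E_k$ be the equalizer of $g_n$ and $\gamma^{(k)}\cdot\iota$. Pulling the condition on weak transitions back along $\langle\mathsf{id},g_n\rangle$ gives $\bigvee_kE_k=\top$. The predicates $g_n^{-1}[W]$ and $\iota^{-1}[{\Downarrow}]$ have the same meet with each $E_k$, so Lemma 12 yields

$$g_n^{-1}[W]=\iota^{-1}[{\Downarrow}]. \tag{9}$$

*Step 2: arguments that terminate within $n$ steps.* Let $L_n=L\wedge{\Downarrow_n}$, with inclusions $z\colon L_n\to L$ and $\ell_n=\ell\cdot z$. We show $\iota\cdot\Sigma\ell_n\in{\Downarrow}$.

By extensivity, $\overline B(L,L)=L+D'$, where $D'$ is the inverse image of $D(L,\ell)$ under $D(\ell,A)$. By (L2), $\tau$ preserves this predicate, so $\gamma^{(n)}\cdot\ell_n\in L+D'$. This morphism also factors through $\mathsf{inr}$, and therefore has a witness of the form $\mathsf{inr}\cdot d$. Applying Lemma 13 to $\varrho$ and composing with $B(L,\nabla^\sharp)$ gives

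$$B(\ell,A)\cdot g_n\cdot\Sigma\ell_n=B(L,[\ell,\ell]^\sharp)\cdot\varrho_{L,L}\cdot\Sigma\langle z,\mathsf{inr}\cdot d\rangle.$$

As $\varrho$ is simple and $[\ell,\ell]^\sharp\cdot\eta\in L$, the right side lies in $L+\top$. As $B(\ell,A)=\mathsf{id}+D(\ell,A)$, it follows that $g_n\cdot\Sigma\ell_n\in L+\top$. Moreover $L+\top\le W$, because $L\le{\Downarrow}=\mathsf{inl}^{-1}[W]$ and $\mathsf{inr}\in W$. Now (9) gives $\iota\cdot\Sigma\ell_n\in{\Downarrow}$.

*Step 3: induction up to $\square$.* By Lemma 12, $L=L\wedge{\Downarrow}$ is the colimit of the chain $(L_n)$, and $\Sigma$ preserves this colimit. Step 2 therefore gives $\iota\cdot\Sigma\ell\in{\Downarrow}$, which is the premise of Theorem 6.

It remains to check (4). Apply Lemma 13 to $\varrho^j$, taking for $\langle r\cdot z,b\rangle$ the inclusion of $R\times\overline B(R,S)$. By (2), $T_j(r+s)\in\overline T_j(R+S)$, so the right side of the lemma provides a witness for

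$$\varrho^j_{X,Y}\cdot\Sigma_j\langle r\cdot z,b\rangle\in\overline B(R,\overline T_j(R+S)).$$

By (1) this is (4). Theorem 6 now gives ${\Downarrow}=\mu\Sigma$. ∎
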